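\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Pp}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Ll}{\mathcal L}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\CFP}{\mathcal C_{\mathrm{FP}}}
\newcommand{\ve}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\Law}{\operatorname{Law}}
\newcommand{\BES}{\operatorname{BES}^3}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\setlist[enumerate,1]{label=\textup{(\roman*)}}

\begin{document}
\title{Convergence and invariant measures in the shock frame of the KPZ fixed point}
\author{Claude}
\date{Autonomous unpublished manuscript}

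\begin{abstract}
Dunlap and Sorensen showed that a Brownian motion plus an independent Bessel-$3$ process with drift is invariant for the KPZ fixed point viewed from a competition interface, and conjectured that this law attracts a large class of initial data. We prove the conjecture, in total variation on compact intervals, for all continuous initial data with finite asymptotic slopes. This includes equal slopes and the rarefaction fan, where the limit is an explicit mixture. More generally, for an arbitrary sequence of continuous nonexplosive initial data, we show that the profile seen from the interface converges at large times if and only if the directions of the two extreme geodesics entering the interface converge in law. The limit is always a mixture of Brownian--Bessel laws. As a consequence, we classify all invariant measures in the shock frame.
\end{abstract}
\maketitle
\tableofcontents

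\section{Introduction}
This paper describes what an observer who travels with a shock of the KPZ fixed point sees at large times. The results are of two kinds:
\begin{enumerate}[label=(\arabic*)]
\item Convergence in the shock frame (Theorems~\ref{thm:slopes} and~\ref{thm:general}).
\item Classification of the invariant measures in the shock frame (Theorem~\ref{thm:classify}).
\end{enumerate}
We begin with some context and notation.

\subsection{Background on the KPZ fixed point and its shocks}
The KPZ fixed point was constructed in \cite{MQR} and the directed landscape in \cite{DOV}. The two are related by a variational formula \cite{NQR}. In a fixed spatial frame, Brownian motions with drift are invariant \cite{MQR}. They attract initial data under conditions on the slopes at infinity \cite{Pim,BSS}, and they are the only extremal invariant measures \cite{DS25}. The eternal solutions have recently been classified as well \cite{BBS,RAS}.

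Competition interfaces, introduced in this setting by Rahman and Vir\'ag \cite{RV}, are the scaling limits of second-class particles and play the role of shocks. An interface is located at an exceptional point of the profile, so the results above do not give the law of the profile around it. Dunlap and Sorensen \cite{DS25} found a family of invariant laws in this moving frame. They left open whether these laws are attractive and whether there are others.

\subsection{Preliminaries and notation}
Let $\Ll$ be the directed landscape. As in \cite{DS25}, the state space is
\[
\CFP=\Bigl\{f\in\mathcal C(\R):\sup_x\,[f(x)-ax^2]<\infty\text{ for all }a>0\Bigr\},
\]
the set of continuous data whose solutions never explode. An \emph{initial condition} is a pair $(f,p)\in\CFP\times\R$. It may be random, and is then independent of $\Ll$. Set $h(\cdot,0)=f$ and
\[
h(x,t)=\max_{y}\,[f(y)+\Ll(y,0;x,t)],\qquad t>0.
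\]
For $0\le s<t$, let $Y_s^-(x,t)\le Y_s^+(x,t)$ be the smallest and largest maximizers of $y\mapsto h(y,s)+\Ll(y,s;x,t)$. The \emph{shock} started from $b_0=p$, and the profile seen from it, are
\[
b_t=\max\{x:Y_0^-(x,t)\le p\},\qquad \eta_t(x)=h(b_t+x,t)-h(b_t,t).
\]
Thus $b_t$ is the right competition interface $I_p^+(t,f)$ of \cite{RV,DS25}. All results transfer to the left interface by reflection. The process $(\eta_t)$ is Markov by Lemma~\ref{lem:interface}. The directions of the two extreme geodesics entering the shock are
\[
\alpha_t=\frac{Y_0^-(b_t,t)-b_t}{t}\le\beta_t=\frac{Y_0^+(b_t,t)-b_t}{t}.
\]

For $\lambda\ge0$, let $\BES(\lambda)$ be the law of $x\mapsto|B^3(x)+\lambda x\mathrm e_1|$, where $B^3$ is a standard two-sided Brownian motion in $\R^3$. For $\alpha\le\beta$, define
\[
\mu_{\alpha,\beta}=\Law\bigl(x\mapsto(\alpha+\beta)x+B(x)+Z(x)\bigr),
\]
where $B$ is a standard two-sided Brownian motion and $Z\sim\BES(\beta-\alpha)$ is independent of $B$. A sample has slope $2\alpha$ at $-\infty$ and slope $2\beta$ at $+\infty$. We write $\|\mu-\nu\|_K$ for the total variation distance between the restrictions of $\mu$ and $\nu$ to $[-K,K]$.

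\subsection{Convergence from the perspective of a shock}
By \cite[Theorem~1.1]{DS25}, if $\theta>0$, $p=0$ and $f\sim\mu_{-\theta,\theta}$, then $\eta_t\sim\mu_{-\theta,\theta}$ for every $t>0$. It is conjectured in \cite[Section~1.3]{DS25} that $\eta_t$ converges to such a law for a large class of initial data, with the parameter determined by the behavior of the data at infinity. Our first theorem proves this.

\begin{theorem}\label{thm:slopes}
Let $f\in\CFP$ and $p\in\R$ be deterministic, with $\lim_{x\to\pm\infty}f(x)/x=2\theta_\pm$. Let $K>0$.
\begin{enumerate}
\item If $-\infty<\theta_-\le\theta_+<\infty$, then $\|\Law(\eta_t)-\mu_{\theta_-,\theta_+}\|_K\to0$ as $t\to\infty$.
\item If $-\infty\le\theta_+<\theta_-\le\infty$, then $\|\Law(\eta_t)-\E\mu_{-V,-V}\|_K\to0$ as $t\to\infty$, where
\[
V=\inf\{v:m_+(v)>m_-(v)\},\qquad m_\pm(v)=\sup_{\pm y\ge0}\bigl[f(p+y)+\sqrt2B(y)+2vy\bigr].
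\]
\end{enumerate}
\end{theorem}

The variable $V$ is the limiting velocity of the interface. Its law was found in \cite{RV} under slightly different hypotheses. Theorem~\ref{thm:slopes} follows from the next result, which assumes nothing about slopes or growth and lets the initial data depend on the time of observation.

\begin{theorem}\label{thm:general}
Let $(f_n,p_n)$ be any sequence of initial conditions, and let $t_n\to\infty$. Write $\eta^n,\alpha^n,\beta^n$ for the values of $\eta,\alpha,\beta$ at time $t_n$, started from $(f_n,p_n)$.
\begin{enumerate}
\item The sequence $(\eta^n)$ is tight for the locally uniform topology if and only if $(\alpha^n,\beta^n)$ is tight. In that case,
\[
\bigl\|\Law(\eta^n)-\E\mu_{\alpha^n,\beta^n}\bigr\|_K\to0\quad\text{for every }K>0.
\]
\item The sequence $(\eta^n)$ converges in distribution if and only if $\Law(\alpha^n,\beta^n)$ converges weakly to some probability measure $\rho$. In that case $\|\Law(\eta^n)-\int\mu_{\alpha,\beta}\,\mathrm d\rho\|_K\to0$ for every $K>0$.
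\end{enumerate}
\end{theorem}

The closest earlier result on the local shape is Dauvergne's \cite[Theorem~1.7]{Dau}. For data consisting of two narrow wedges, it says that the profile around the interface at a fixed time is locally absolutely continuous with respect to $\mu_{0,0}$. A Brownian--Bessel limit also appears around a geodesic \cite{DSV}. For TASEP seen from a second-class particle, invariant measures were described in \cite{FFK}, and convergence from i.i.d.\ Bernoulli data was proved in \cite{MSZ}. For the viscous Burgers equation with smooth forcing, stationary shocks and a convergence result are in \cite{DR}. Invariant measures in the shock frame of the KPZ equation are in \cite{DS24}.

\subsection{Characterization of the invariant measures in the shock frame}
Call a probability measure $\mu$ on $\CFP$ \emph{invariant in the shock frame} if $\eta_t\sim\mu$ for all $t>0$ whenever $f\sim\mu$ and $p=0$.

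\begin{theorem}\label{thm:classify}
A probability measure on $\CFP$ is invariant in the shock frame if and only if it equals $\int\mu_{\alpha,\beta}\,\mathrm d\rho$ for a probability measure $\rho$ on $\{\alpha\le\beta\}$. The measure $\rho$ is unique, and the extremal invariant measures are exactly the $\mu_{\alpha,\beta}$.
\end{theorem}

This is the shock-frame counterpart of \cite[Theorem~1.3]{DS25}. It shows that the measures of \cite[Theorem~1.1]{DS25}, their shears, and their limits as $\theta\downarrow0$ form the complete list of extremal measures.

\subsection{Ideas of the proof}
The main difficulty is that $b_t$ depends on the landscape and could select an atypical part of it. We show that $b_t$ can be predicted at time $t-s$ with error $O(s^{2/3})$, uniformly in the initial data. We then show that, with high probability, no other macroscopic shock is near $b_t$. This makes the directions $\alpha_t,\beta_t$ predictable too, and reduces the problem to a single Airy sheet on a long final time interval.

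Two regimes remain. If the two geodesics stay close on the scale of that interval, only the top two lines of the Airy line ensemble matter, and Pitman's theorem applies directly. If they are far apart, we compare with the stationary horizon and average over the height difference between the two sides of the shock. In \cite{DR,DS24,DS25}, such an average is inserted by hand in order to construct invariant measures. Here we show that the landscape supplies it. The comparison with stationary solutions follows \cite{Pim,BSS}, and the use of the line ensemble builds on \cite{SV,Dau}. Our arguments do not give a rate of convergence.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} collects the inputs. Section~\ref{sec:path} studies the shock and the geodesics entering it. Section~\ref{sec:local} treats the two local regimes, and Section~\ref{sec:proofs} proves the main theorems. Appendix~\ref{sec:BM} contains facts about Brownian motion.

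\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and conventions}
We fix $\kappa=1/10$. A random variable $\xi\ge1$ is \emph{tame} if each of its moments is bounded by a constant that depends only on the order of the moment. Tame variables and constants $C,c$ may change from line to line. We use $O_\Pp$ and $o_\Pp$ for boundedness and convergence to zero in probability. The $\sigma$-algebra $\F_s$ is generated by the initial condition and the landscape up to time $s$. By the Cameron--Martin theorem,
\begin{equation}\label{eq:mucont}
\|\mu_{\alpha,\beta}-\mu_{\alpha',\beta'}\|_K\le C\sqrt K\,(|\alpha-\alpha'|+|\beta-\beta'|).
\end{equation}
If $\eta\sim\mu_{\alpha,\beta}$ and $q>0$, then $q^{-1}\eta(q^2\,\cdot)\sim\mu_{q\alpha,q\beta}$.

\subsection{Directed landscape and competition interfaces}
We use the following facts from \cite[Sections~9--10]{DOV}. The landscape satisfies the metric composition law and has independent increments in time. Its law is invariant under time shifts, spatial reflection, and the scaling $\Ll\mapsto q\Ll(q^{-2}\cdot,q^{-3}\cdot\,;q^{-2}\cdot,q^{-3}\cdot)$. It satisfies the quadrangle inequality:
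\begin{equation}\label{eq:quad}
x\mapsto\Ll(y',s;x,t)-\Ll(y,s;x,t)\quad\text{is nondecreasing whenever }y\le y'.
\end{equation}
The law of the Airy sheet $S(y,x)=\Ll(y,0;x,1)$ is invariant under exchanging the two variables, and $\wh S(y,x)=S(y,x)+(x-y)^2$ is stationary in each variable separately. We may therefore move the origins of $y$ and $x$ independently, at the cost of adding affine functions to the data and to the solution. We call this \emph{recentering}. It shifts both parameters of $\mu_{\alpha,\beta}$ by the same amount.

By \cite[Corollary~10.7]{DOV} and these symmetries, if $u=t-s>0$ and $y_0,x_0$ are $\F_s$-measurable, there is a tame $\xi$ such that
\begin{equation}\label{eq:noise}
\Bigl|\Ll(y,s;x,t)+\frac{(x-y)^2}{u}\Bigr|\le\xi u^{1/3}\Bigl(1+\frac{|y-y_0|+|x-x_0|}{u^{2/3}}\Bigr)^\kappa\quad\text{for all }x,y.
\end{equation}
We call $y_0,x_0$ the \emph{centers}. The same corollary bounds the left side by a random multiple of $1+|x|+|y|$, simultaneously for all $0\le s<t\le1$. The modulus of continuity \cite[Proposition~10.5]{DOV} and a union bound over unit intervals in $y$ give, for $m\in\R$ and $\Lambda>0$,
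\begin{equation}\label{eq:modulus}
|\wh S(y,x)-\wh S(y,x')|\le C_\Lambda\xi\,|x-x'|^{1/3}(1+|y-m|)^\kappa\quad\text{for }y\in\R,\ |x|,|x'|\le\Lambda,
\end{equation}
with $\xi$ tame. The evolution preserves $\CFP$; see \cite[Appendix~C]{DS25}.

\begin{lemma}\label{lem:interface}
Let $0\le s<t$, and set $h^s_\pm(x,t)=\max_{\pm(y-b_s)\ge0}[h(y,s)+\Ll(y,s;x,t)]$.
\begin{enumerate}
\item The maps $Y_s^\pm(\cdot,t)$ are nondecreasing, and $Y_r^\pm(x,t)=Y_r^\pm(Y_s^\pm(x,t),s)$ for $0\le r<s$.
\item The function $h^s_+(\cdot,t)-\Ll(b_s,s;\cdot,t)$ is nondecreasing, and $h^s_-(\cdot,t)-\Ll(b_s,s;\cdot,t)$ is nonincreasing.
\item The shock $b_t$ is finite and is the largest zero of $h^s_+(\cdot,t)-h^s_-(\cdot,t)$. In particular,
\[
Y_s^-(b_t,t)\le b_s\le Y_s^+(b_t,t).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
The monotonicity statements follow from \eqref{eq:quad}. By metric composition, the maximizers for $(x,t)$ at time $r$ are exactly the maximizers for the points $(w,s)$, where $w$ ranges over the maximizers for $(x,t)$ at time $s$. With monotonicity, this gives (i).

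The difference in (iii) is continuous and nondecreasing. It tends to $\pm\infty$ as $x\to\pm\infty$, as one sees by testing with $y=b_s\pm1$ and using (ii) and \eqref{eq:noise}. It is nonpositive exactly when $Y_s^-(x,t)\le b_s$. By (i), this is equivalent to $Y_0^-(x,t)\le p$.
\end{proof}

Thus we may restart the process at any deterministic time $s$ from $(h(\cdot,s),b_s)$.

\subsection{Stationary horizon}
The stationary horizon $(G_\theta)_{\theta\in\R}$ is a coupling of two-sided Brownian motions of variance $2$ and drift $2\theta$. It is jointly invariant for the KPZ fixed point when each component is normalized to vanish at the origin \cite[Theorem~2.1]{BSS}. For $\alpha<\beta$, the difference $G_\beta-G_\alpha$ is nondecreasing, and the pair has stationary increments. Jointly in law,
\begin{equation}\label{eq:SH}
G_\alpha(x)=(\alpha+\beta)x+B(x)-X(x),\qquad G_\beta(x)=G_\alpha(x)+2\M X(x)-2\M X(0).
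\end{equation}
Here $\M X(x)=\sup_{z\le x}X(z)$, and $B,X$ are independent Brownian motions of variance $1$ and drifts $0$ and $\beta-\alpha$; compare \cite[Proposition~3.1]{DS25}.

\begin{lemma}\label{lem:SH}
The sheet $S$ can be coupled with a stationary horizon $(W_\theta)$ so that the following hold, with error probabilities uniform in $\theta$.
\begin{enumerate}
\item With probability tending to $1$ as $\lambda\to\infty$, the function $S(y,\cdot)-W_\theta$ is nondecreasing on $[-\lambda,\lambda]$ for all $y\ge\theta+2\lambda$, and nonincreasing there for all $y\le\theta-2\lambda$.
\item With probability tending to $1$ as $\lambda\to\infty$ and $\lambda^2\ell\to0$, the function $S(y,\cdot)-W_\theta$ is constant on $[-\ell,\ell]$ for all $|y-\theta|\le\lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $G$ independent of $S$, and let $W_\theta(x)$ be $\max_z[G_\theta(z)+S(z,x)]$ minus its value at $x=0$. The set of maximizers, translated by $-\theta-x$, has a law that does not depend on $\theta$ or $x$. By monotonicity, with probability tending to $1$ all maximizers for $|x|\le\lambda$ lie in $[\theta-2\lambda,\theta+2\lambda]$. Now (i) follows from \eqref{eq:quad}.

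By (i), the increments of $S(y,\cdot)$ in (ii) lie between those of $W_{\theta-3\lambda}$ and $W_{\theta+3\lambda}$, as do those of $W_\theta$. In \eqref{eq:SH}, $\M X$ is almost surely constant near $0$. By Brownian scaling, the two bounds therefore agree on $[-\ell,\ell]$ with probability tending to $1$.
\end{proof}

\subsection{Airy line ensemble}
The parabolic Airy line ensemble $\A_1>\A_2>\cdots$ has the Brownian Gibbs property \cite{CH}. Given everything else, the top $k$ lines on an interval are independent Brownian bridges of variance $2$, conditioned to avoid one another and $\A_{k+1}$. In particular, their increments on an interval are absolutely continuous with respect to independent Brownian motions. Write $\A[(0,k)\to(x,j)]$ for the maximal sum of increments collected by a path that moves from line $k$ at position $0$ to line $j\le k$ at position $x$, with nonincreasing line index.

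We use \cite[Theorem~3.7 and Lemmas~3.8--3.10]{SV} in the following form. There is a coupling with $S(0,\cdot)=\A_1$, and there are variables $a_k(y)\le S(y,0)$, for $k\ge1$ and rational $y>0$, which are measurable with respect to $\A|_{(-\infty,0]}$. For each $L>1$, almost surely, for all large $n$,
\begin{equation}\label{eq:SV}
S(y,x)=\max_{k\le n}\bigl(a_k(y)+\A[(0,k)\to(x,1)]\bigr)\quad\text{for }y\in[1,L]\cap\mathbb Q,\ x\in[1,L].
\end{equation}
(In \cite{SV} this is stated for one random $n$. Larger $n$ are allowed because each term is at most $S(y,x)$, by the triangle inequality for last passage values.)

Given $n$, a continuous $f$ and a nondegenerate interval $J\subset[1,L]$, put
\begin{equation}\label{eq:gj}
g_j(x)=\max_{j\le k\le n}\Bigl(\sup_{y\in J\cap\mathbb Q}[f(y)+a_k(y)]+\A[(0,k)\to(x,j)]\Bigr).
\end{equation}
When \eqref{eq:SV} holds, $g_1(x)=\max_{y\in J}[f(y)+S(y,x)]$ on $[1,L]$. In all cases $g_1\ge g_2\ge\cdots\ge g_n$, and for $0\le u\le x$ and $j<n$,
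\begin{equation}\label{eq:reflect}
g_j(x)=\A_j(x)+\max\Bigl\{g_j(u)-\A_j(u),\ \max_{z\in[u,x]}[g_{j+1}(z)-\A_j(z)]\Bigr\}.
\end{equation}

\section{The shock and the geodesics entering it}\label{sec:path}

\subsection{Predicting the location of the shock}
\begin{proposition}\label{prop:predict}
For every initial condition and all $0<u\le t/2$, there is an $\F_{t-u}$-measurable variable $\wh x_{t,u}$ such that $1+u^{-2/3}|b_t-\wh x_{t,u}|$ is tame.
\end{proposition}
\begin{proof}
We first prove a one-step estimate. There is an $\F_1$-measurable $\wh x$ such that, for every $\F_{1/2}$-measurable $x'$, there is a tame $\zeta$ with
\begin{equation}\label{eq:onestep}
1+|b_2-\wh x|\le\zeta+r/4,\qquad\text{where }r=1+|b_1-x'|.
\end{equation}
Put $g(y)=h(b_1+y,1)$ and $a(y)=\Ll(b_{1/2},1/2;b_1+y,1)$. By Lemma~\ref{lem:interface}, $g-a$ is nonincreasing for $y\le0$ and nondecreasing for $y\ge0$. Apply \eqref{eq:noise} with centers $b_{1/2},x'$. For some real $v$, we get
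\[
a(y)=a(0)+vy-2y^2+O(Q)\quad\text{for }|y|\le2,\qquad Q=\xi r^\kappa.
\]
Define
\[
\phi_\pm(x)=\max_{\pm y\ge0}[g(y)-y^2+2xy],\qquad\psi=\phi_+-\phi_-.
\]
Then $\psi$ is locally Lipschitz, and $\psi'(x)=2(y_+-y_-)\ge0$ almost everywhere, where $y_\pm$ are maximizers. If $y_+\le1$, comparison with $y_++1$ gives
\[
0\ge a(y_++1)-a(y_+)-2y_+-1+2x\ge v+2x-CQ.
\]
In the same way, $y_-\ge-1$ implies $v+2x\ge-CQ$. Hence $\psi'\ge2$ outside an interval of length $CQ$. Let $x_*$ be the largest zero of $\psi$, and set $\wh x=b_1+x_*$. Then
\begin{equation}\label{eq:psigrow}
|\psi(x)|\ge2|x-x_*|-CQ.
\end{equation}
By \eqref{eq:noise} with centers $b_1,\wh x$, there is a tame $\xi'$ such that
\[
|\Ll(b_1+y,1;b_1+x,2)+(x-y)^2|\le E(x)+|y|/4,\qquad E(x)=\xi'^2+(1+|x-x_*|)/4.
\]
The term $|y|/4$ can be absorbed by shifting $x$, so
\[
\psi(x-\tfrac18)-2E(x)\le h^1_+(b_1+x,2)-h^1_-(b_1+x,2)\le\psi(x+\tfrac18)+2E(x).
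\]
The middle expression vanishes at $x=b_2-b_1$. Together with \eqref{eq:psigrow}, this gives $|b_2-\wh x|\le C(\xi r^\kappa+\xi'^2)$. Since $r^\kappa\le\sqrt r$, Young's inequality yields \eqref{eq:onestep}.

By restarting at time $t-2u$ and scaling, it suffices to prove the proposition for $t=1$ and $u=1/2$. Let $x_k$ be the predictor for $b_{2^{-k}}$ given by the rescaled one-step estimate, and put $r_k=1+2^{2k/3}|b_{2^{-k}}-x_k|$. Then $r_k\le\zeta_k+r_{k+1}/4$ with $\zeta_k$ tame.

Almost surely $|b_s-p|\le1$ for all small $s$. Indeed, as $s\downarrow0$, the values $h^0_\pm(p\pm1,s)$ are bounded below, while $h^0_\mp(p\pm1,s)\to-\infty$. Using $x'=p$ in the last step, we obtain, almost surely for large $n$,
\[
r_0\le\sum_{k<n}4^{-k}\zeta_k+4^{-n}\bigl(\zeta_n'+C2^{2n/3}\bigr),
\]
with $\zeta_n'$ tame. The last term tends to $0$ almost surely, so $r_0\le\sum_k4^{-k}\zeta_k$, which is tame.
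\end{proof}

\subsection{Directions at different scales}
For $0<u\le t$, write
\[
v_u^\pm(x)=\frac{Y^\pm_{t-u}(x,t)-x}{u}.
\]
The next proof uses the straightness argument of Newman \cite{New}, with the bounds centered at predictable points.

\begin{lemma}\label{lem:straight}
Let $T=t/2$.
\begin{enumerate}
\item There is a tame $\xi$ such that
\[
|v_T^-(b_t)-\alpha_t|+|v_T^+(b_t)-\beta_t|\le\xi t^{-1/3}\bigl(1+t^{1/3}(|\alpha_t|+|\beta_t|)\bigr)^\kappa.
\]
\item Let $s=2^{-k}T$ for an integer $k\ge0$, and let $0\le K\le s^{2/3}$. For $u\in\mathcal U=\{s,2s,4s,\dots,T\}$, put $D_u=|v_u^+(b_t+K)-v_u^-(b_t-K)|$. There is a tame $\Xi$ such that, for all $|x-b_t|\le K$ and $u,u',u_0\in\mathcal U$,
\[
|v_u^\pm(x)-v_{u'}^\pm(x)|\le\Xi s^{-1/3}(1+s^{1/3}D_{u_0})^\kappa.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Let $2u\le t$, and let $y_0,x_0$ be $\F_{t-2u}$-measurable. We claim that there is a tame $\xi$ such that, for all $x$, with $z=Y^\pm_{t-2u}(x,t)$,
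\begin{equation}\label{eq:midpoint}
|v_u^\pm(x)-v_{2u}^\pm(x)|\le\xi u^{-1/3}P^\kappa,\qquad P=1+u^{-2/3}(|z-y_0|+|x-x_0|).
\end{equation}
By scaling, take $u=1$. Put $w=Y^\pm_{t-1}(x,t)$, so that the left side is $m=|w-(z+x)/2|$. By Lemma~\ref{lem:interface}(i),
\[
\Ll(z,t-2;x,t)=\Ll(z,t-2;w,t-1)+\Ll(w,t-1;x,t).
\]
Apply \eqref{eq:noise} to the three terms, with center $(y_0+x_0)/2$ at the middle time. This gives $2m^2\le\xi(P+m)^\kappa$, which implies \eqref{eq:midpoint}.

For (i), take $u=T$ and $y_0=x_0=p$, and recall that $Y_0^-(b_t,t)\le p\le Y_0^+(b_t,t)$.

For (ii), let $2u\le T$, and take $y_0=b_{t-2u}$ and $x_0=\wh x_{t,2u}$. Both $z$ and $y_0$ lie between $Y^-_{t-2u}(b_t-K,t)$ and $Y^+_{t-2u}(b_t+K,t)$. With $D^*=\max_{u\in\mathcal U}D_u$, Proposition~\ref{prop:predict} gives
\[
|v_u^\pm(x)-v_{2u}^\pm(x)|\le\xi_uu^{-1/3}(1+u^{1/3}D^*)^\kappa
\]
with $\xi_u$ tame. Sum over $u=2^js$. The coefficients decay like $2^{-j(1-\kappa)/3}$, so we get (ii) with $D^*$ in place of $D_{u_0}$. In particular, $P^*=1+s^{1/3}D^*$ and $P_0=1+s^{1/3}D_{u_0}$ satisfy $P^*\le P_0+2\Xi\sqrt{P^*}$. Hence $P^*\le2P_0+4\Xi^2\le6\Xi^2P_0$, and (ii) follows.
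\end{proof}

\subsection{Ruling out a second shock nearby}
\begin{proposition}\label{prop:second}
Consider a sequence of initial conditions and times $t,T$, with $T\to\infty$ and $T\le t/2$. Write $Y^\pm(x)=Y^\pm_{t-T}(x,t)$. If $Y^+(b_t)-Y^-(b_t)=O_\Pp(T)$, then for every $N=O_\Pp(1)$ with $N\ge0$,
\[
Y^+(b_t+N)-Y^+(b_t)=o_\Pp(T),\qquad Y^-(b_t)-Y^-(b_t-N)=o_\Pp(T).
\]
\end{proposition}
\begin{proof}
Condition on $\F_{t-T}$, rescale the remaining time to $1$, and recenter so that $b_{t-T}=\wh x_{t,T}=0$. Let $f$, $b$ and $h_\pm$ denote the resulting data, shock and one-sided solutions. Put $R=T^{1/3}$ and $w=R^{-5/4}$. The length $w$ corresponds to $T^{1/4}$ in the original units. By Proposition~\ref{prop:predict} and monotonicity, it suffices for the first assertion to show, for fixed $\Lambda,M,\delta>0$, that the event
\begin{equation}\label{eq:bad}
|b|\le\Lambda,\qquad|Y^\pm(b)|\le MR,\qquad Y^+(b+w)\ge Y^+(b)+2\delta R
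\end{equation}
has probability tending to $0$ as $R\to\infty$, uniformly in $f$. We will use only that $h_+-h_-$ vanishes at $b$ and is not constant near $b$. The second assertion therefore follows by the reflected argument.

\emph{Step 1: separating the maximizers.} Fix $d\in(0,1)$. Suppose that $|b|\le\Lambda$ and $|Y^\pm(b)|<d$. For $x$ near $b$, the maximizers defining $h_\pm(x)$ then lie in $[-d,d]$. Since $h_+-h_-$ is not constant near $b$, \eqref{eq:quad} implies that $S(d,\cdot)-S(-d,\cdot)$ is not constant on $[-\Lambda-1,\Lambda+1]$. By the symmetry of $S$, this has the same probability as the event that $S(\Lambda+1,\cdot)-S(-\Lambda-1,\cdot)$ is not constant on $[-d,d]$. That probability tends to $0$ as $d\downarrow0$, by Lemma~\ref{lem:SH}(ii).

It therefore suffices to fix $d$ and treat the remaining part of \eqref{eq:bad}. On it, there are $e\in\{-d,0\}$ and a positive multiple $r\le(M+\delta)R$ of $\delta R$ such that
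\[
Y^-(b)\in U_1=[e-d\lceil MR/d\rceil,e],\qquad Y^+(b)\in U_2=[e+d,r],\qquad Y^+(b+w)\in U_3=[r+\delta R,\infty).
\]
The number of pairs $(e,r)$ is bounded, so we fix one. From now on constants may depend on $\Lambda,M,\delta,d$. Set
\[
M_i(x,\theta)=\max_{y\in U_i}[f(y)-y^2+2\theta y+\wh S(y,x)],\qquad M_i(x)=M_i(x,x).
\]
Then $M_1(b)=M_2(b)$, and by continuity $M_2(b')=M_3(b')$ for some $b'\in[b,b+w]$.

\emph{Step 2: passing to a grid.} Let $\Theta(x)$ be the solution $\theta$ of $M_2(x,\theta)=M_3(x,\theta)$. It is unique because $M_3(x,\cdot)-M_2(x,\cdot)$ has slope at least $2\delta R$. It depends only on the restriction of $S(\cdot,x)$ to $U_2\cup U_3$, and $\Theta(b')=b'$.

Let $m=r+\delta R/2$. Let $\Omega$ be the event that $\xi\le R^{1/20}$ in \eqref{eq:modulus}, applied on $[-\Lambda-1,\Lambda+1]$. Its complement has probability smaller than any power of $R$. On $\Omega$, for large $R$ and $x,x'$ in that interval with $|x-x'|\le2w$,
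\[
|\wh S(y,x)-\wh S(y,x')|\le
\begin{cases}2w|y-m|,&y\in U_2\cup U_3,\\ R^{-1/4},&y\in U_1\cup U_2.\end{cases}
\]
The first bound gives $|\Theta(x)-\Theta(x')|\le w$, since $y-m$ is positive on $U_3$ and negative on $U_2$. The second gives $|M_i(x)-M_i(x')|\le\sigma/2$ for $i=1,2$, where $\sigma=CR^{-1/4}$.

For $x\in w\mathbb Z\cap[-\Lambda-1,\Lambda+1]$, define
\[
B_x=\{|\Theta(x)-x|\le3w\},\qquad E_x=B_x\cap\{|M_1(x)-M_2(x)|\le\sigma\}.
\]
On $\Omega$, the event under consideration implies $E_x$ for $x=w\lfloor b/w\rfloor$. Also, on $\Omega$ we have $|\Theta(x)-\Theta(x')|\le|x-x'|/2+w$ throughout the interval. So $B_x\cap B_{x'}$ forces $|x-x'|\le14w$. Consequently, for large $R$,
\begin{equation}\label{eq:sumB}
\sum_x\Pp(B_x)\le16.
\end{equation}

\emph{Step 3: anticoncentration.} Fix $x$, and regard $B_x$ and $E_x$ as sets of values of the path $S(\cdot,x)$. Divide $U_1$ into disjoint cells $J$ of length $d$. Let $\chi_J$ be the trapezoid that equals $1$ on $J$ and vanishes at distance at least $d$ from $J$. It vanishes on $U_2\cup U_3$. Let $E_{x,J}$ be the subset of $E_x$ on which the smallest maximizer defining $M_1(x)$ lies in $J$ and
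\[
\Bigl|\int\chi_J'(y)\,\mathrm d_yS(y,x)\Bigr|\le R^{1/8}.
\]
The integral is $4d$ plus a fixed linear combination of four values of $\wh S$. So this bound fails with probability smaller than any power of $R$.

For $c\ge0$, adding $c\chi_J$ to the path increases $M_1(x)$ by exactly $c$. It does not change the smallest maximizer, $M_2(x)$, or $\Theta(x)$. Hence the sets $E_{x,J}+3\sigma k\chi_J$, over all $J$ and all integers $k\ge0$ with $3\sigma k\le R^{-1/8}$, are pairwise disjoint subsets of $B_x$.

The path $S(\cdot,x)$ is the top line of a translated parabolic Airy line ensemble, and raising the top line preserves nonintersection. For $0\le c\le R^{-1/8}$, the Gibbs property and the Cameron--Martin formula thus give
\[
\Pp(E_{x,J}+c\chi_J)\ge\E\Bigl[\mathbf 1_{E_{x,J}}\exp\Bigl(-\frac c2\int\chi_J'\,\mathrm d_yS-\frac{c^2}4\int(\chi_J')^2\Bigr)\Bigr]\ge C^{-1}\Pp(E_{x,J}).
\]
There are at least $R^{1/8}/C$ values of $k$, so $\sum_J\Pp(E_{x,J})\le CR^{-1/8}\Pp(B_x)$. The number of pairs $(x,J)$ is polynomial in $R$. Summing with \eqref{eq:sumB} gives $\sum_x\Pp(E_x)\le CR^{-1/8}$, as required.
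\end{proof}

\section{The local structure of a shock}\label{sec:local}
In this section $f$ is deterministic and continuous, and $J_-,J_+$ are nondegenerate compact intervals with $\max J_-\le\min J_+$. Set
\begin{equation}\label{eq:localdef}
h_\pm(x)=\max_{y\in J_\pm}[f(y)+S(y,x)],\qquad h=h_-\vee h_+,\qquad\eta=h(b+\cdot)-h(b),
\end{equation}
where $b$ is the largest zero of the nondecreasing function $h_+-h_-$. It exists, as in Lemma~\ref{lem:interface}. We write $g_j^\pm$ for the functions \eqref{eq:gj} built from $J_\pm$.

\subsection{Weak shocks}
\begin{proposition}\label{prop:weak}
For all $\Lambda,\delta>0$ there is $\ve>0$ such that, for $J_-=[-\Lambda,0]$, $J_+=[0,\Lambda]$ and every $f$,
\[
\|\Law(\eta)-\mu_{0,0}\|_\ve\le\Pp(|b|>\Lambda)+\delta.
\]
\end{proposition}
\begin{proof}
Take $\delta<1/2$; it suffices to obtain $C\delta$ in place of $\delta$. Translate so that $[-\Lambda,\Lambda]$ becomes $H_0=[3,2\Lambda+3]$, and let $H=[2,2\Lambda+4]$. The constants $n,\gamma,\ell,\ve$ below do not depend on $f$.

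\emph{Step 1: two lines suffice.} Choose $n\ge3$ so that \eqref{eq:SV} holds with $L=2\Lambda+4$ with probability at least $1-\delta$. Put $\Gamma_j(x)=\A[(0,n)\to(x,j)]$. For $3\le k\le n$, any path from $(0,n)$ to $(x,1)$ meets any path from $(0,k)$ to $(x,3)$. Exchanging them at a meeting point, with $k$ optimal for $g_3^\pm(x)$, gives
\begin{equation}\label{eq:gap}
g_1^\pm-g_3^\pm\ge\Gamma_1-\Gamma_3.
\end{equation}
By Lemma~\ref{lem:triple} and absolute continuity, there is $\gamma>0$ such that, with probability at least $1-\delta$, both $\Gamma_1-\Gamma_3$ and $\A_2-\A_3$ exceed $\gamma$ on $H$. Put $\gamma'=\gamma/(100n)$. For small $\ell\in(0,1)$, with probability at least $1-\delta$, each of $\A_1,\dots,\A_n$ oscillates by at most $\gamma'$ on every subinterval of $H$ of length $\ell$. Let $\Omega$ be the intersection of these three events.

Tile $\R$ by intervals of length $\ell$. By averaging over translations, we can choose a deterministic tiling such that $b$ is within $\delta\ell$ of an endpoint with probability at most $2\delta$.

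Fix a tile $I=[u,u+\ell]\subset H$. Let $\mathcal G_I$ be generated by the whole ensemble, except for $\A_1$ and $\A_2$ in the interior of $I$. Call $I$ \emph{regular} if $\Gamma_1-\Gamma_3$ and $\A_2-\A_3$ exceed $\gamma$ at $u$, and $\A_3,\dots,\A_n$ oscillate by at most $\gamma'$ on $I$. This event is in $\mathcal G_I$. Let $N_I$ be the event that $\A_1$ and $\A_2$ oscillate by at most $10\gamma'$ on $I$. Write
\[
\Sigma=\frac{\A_1+\A_2}2,\qquad X=\frac{\A_1-\A_2}2,\qquad a_\pm=g_1^\pm(u)-\A_1(u),\qquad c_\pm=g_2^\pm(u)-\A_2(u).
\]
Suppose that $I$ is regular and $N_I$ holds. Then $\A_2>\A_3$ on $I$, and each $g_j^\pm$ stays within $\gamma/10$ of its value at $u$. By \eqref{eq:gap}, for each sign, either $g_1^\pm>g_2^\pm$ throughout $I$ or $g_2^\pm>g_3^\pm$ throughout $I$. In the first case $g_1^\pm-\A_1$ is constant on $I$, and $g_2^\pm\ge\A_2+c_\pm$. In the second case $g_2^\pm=\A_2+c_\pm$. In both cases \eqref{eq:reflect} gives
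\begin{equation}\label{eq:twoline}
g_1^\pm(x)=\A_1(x)+\max\Bigl\{a_\pm,\ c_\pm-2\min_{[u,x]}X\Bigr\},\qquad x\in I.
\end{equation}

\emph{Step 2: the shock is a hitting time.} Put $r=(c_+-a_-)/2$ and $\tau=\inf\{x\in I:X(x)<r\}$. Suppose that \eqref{eq:twoline} holds and $a_+\le a_-$. Then $r\le X(u)$. Moreover, $g_1^+(x)>g_1^-(x)$ if and only if $c_+>c_-$ and $\min_{[u,x]}X<r$. When this happens for some $x\in I$, the profile of $g_1^-\vee g_1^+$ seen from $\tau$ is
\[
\eta_I(x)=\Sigma(\tau+x)-\Sigma(\tau)+Z(x),\qquad Z(x)=X(\tau+x)-r+2\Bigl(r-\min_{[u,\tau+x]}X\Bigr)^+.
\]
Let $\mathcal H_I$ be generated by $\mathcal G_I$, $\tau$ and $\min_IX$. Let $E_I\in\mathcal H_I$ be the event that all of the following hold:
\begin{itemize}
\item $I$ is regular, $g_1^+\le g_1^-$ on $[2,u]$, and $c_+>c_-$;
\item $0<\min_IX<r$, and $\tau\in[u+\delta\ell,u+(1-\delta)\ell]$;
\item $|\Sigma(u+\ell)-\Sigma(u)|$, $X(u)-\min_IX$ and $X(u+\ell)-\min_IX$ are at most $\gamma'$.
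\end{itemize}
If $\Omega$ holds, and $b\in H_0$ lies in $I$ at distance more than $\delta\ell$ from its endpoints, then $E_I$ holds, $b=\tau$, and $\eta=\eta_I$ on $[-\delta\ell,\delta\ell]$. Furthermore, the events $E_I\cap N_I$ are disjoint. Indeed, on this event $g_1^+\le g_1^-$ on $[2,u]$ and $g_1^+(u+\ell)>g_1^-(u+\ell)$.

\emph{Step 3: resampling.} Suppose first that $\A_1,\A_2$ on $I$ are replaced by independent bridges with no conditioning. Then $\Sigma$ and $X$ are independent standard bridges. By Lemma~\ref{lem:bridge}, given $\mathcal H_I$ and on $E_I$, the two sides of $Z$ are independent Bessel-$3$ bridges from $0$, independent of $\Sigma$. Their lengths lie in $[\delta\ell,\ell]$, their endpoints are at most $2\gamma'$, and $|X(\tau+\cdot)-r|\le Z$.

If $\ell$ was chosen small enough, then $Z\le3\gamma'$ and $\Sigma$ oscillates by at most $2\gamma'$, with conditional probability at least $1-\delta$. These bounds imply $N_I$. Next choose $\ve<\delta\ell$ so small that the conditional law of $\eta_I$ is within $\delta$ of $\mu_{0,0}$ in $\|\cdot\|_\ve$. This can be done uniformly. Indeed, a Bessel-$3$ bridge from $0$ is the modulus of a three-dimensional Brownian bridge, and the increments of a bridge on a shrinking interval approach those of Brownian motion in total variation, uniformly over lengths in $[\delta\ell,\ell]$ and bounded endpoints.

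The true conditional law is the one just described, conditioned on $\A_1>\A_2>\A_3$ in $I$. On $E_I$, the first inequality is automatic and the second follows from $N_I$. Thus, on $E_I$, for every Borel set $U\subset\mathcal C[-\ve,\ve]$,
\[
\Pp(N_I\mid\mathcal H_I)\ge1-\delta,\qquad\Pp(\eta_I\in U\mid\mathcal H_I)\le\mu_{0,0}(U)+2\delta.
\]
Disjointness gives $\sum_I\Pp(E_I)\le(1-\delta)^{-1}$. Therefore
\[
\Pp(\eta\in U)\le\Pp(b\notin H_0)+5\delta+\frac{\mu_{0,0}(U)+2\delta}{1-\delta}.
\]
Since $U$ is arbitrary, the proof is complete.
\end{proof}

\subsection{Strong shocks}
\begin{proposition}\label{prop:strong}
Let $R=q_+-q_-$ be large, and suppose that $J_\pm\subset[q_\pm-R^{1/4},q_\pm+R^{1/4}]$. Let $x_0$ be the unique solution of
\[
\max_{y\in J_-}[f(y)-(x_0-y)^2]=\max_{y\in J_+}[f(y)-(x_0-y)^2].
\]
Fix $K>0$. As $R\to\infty$, uniformly in $f$, $q_\pm$ and $J_\pm$, we have $b-x_0\to0$ in probability and
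\[
\|\Law(\eta)-\mu_{q_--x_0,\,q_+-x_0}\|_{K/R^2}\to0.
\]
\end{proposition}
\begin{proof}
Recenter so that $x_0=2$ and $q_-=1+R^{1/4}$. Set
\[
\ell=R^{-3/4},\qquad\ve=R^{-2/5},\qquad w=K/R^2,\qquad I_j=[2-j\ell,2+j\ell],\qquad\mu=\mu_{q_--2,\,q_+-2}.
\]
Let $F:\mathcal C[-w,w]\to[0,1]$ be measurable. All estimates below are uniform in $F$. ``With high probability'' means with probability tending to $1$.

\emph{Step 1: comparison with the stationary horizon.} Apply Lemma~\ref{lem:SH}(ii) around $x=2$, with $\lambda=2R^{1/4}$. By \eqref{eq:SH}, there are independent Brownian motions $B,X$, with drifts $0$ and $R$, such that with high probability the three functions
\begin{equation}\label{eq:const}
h_--\A_1,\qquad h_-(x)-(q_-+q_+-4)x-B(x)+X(x),\qquad h_+-h_--2\M X
\end{equation}
are constant on $I_3$. Here we used $\A_1=S(0,\cdot)$ and $|q_-|\le\lambda$. Normalize $X(2-\ell)=0$. Uniformly on $I_3$, we have $\M X(x)=R(x-2+\ell)+o_\Pp(1)$. By \eqref{eq:noise} with centers $q_\pm,2$, we also have $h_+(2)-h_-(2)=o_\Pp(R^{1/10})$. Hence, with high probability,
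\begin{equation}\label{eq:level}
h_+-h_-=2(\M X-m_0)\text{ on }I_3,\qquad\text{for a random }m_0\text{ with }|m_0-R\ell|\le R^{1/10}.
\end{equation}

For $c\in[0,\ve]$, let $b^c$ and $\eta^c$ be defined as in \eqref{eq:localdef}, with $h_-+c$ in place of $h_-$. By \eqref{eq:level}, with high probability $|b^c-2|\le2R^{-9/10}=o(\ell)$ for all such $c$. This proves the first assertion. It also shows that, with high probability, $\eta^c|_{[-w,w]}$ is a fixed measurable function of $(h_-+c,h_+)|_{I_1}$.

\emph{Step 2: randomizing the level.} We claim that, uniformly for $c\in[0,\ve]$,
\begin{equation}\label{eq:randomize}
\E F(\eta^c)=\E F(\eta)+o(1).
\end{equation}
Choose $n=n(R)$ so that \eqref{eq:SV} holds with high probability on a range containing $J_\pm$ and $I_3$. Let $\chi$ be the trapezoid that equals $1$ on $I_2$ and vanishes outside $I_3$. Let $\A^c$ be the ensemble obtained by adding $c\chi$ to $\A_1$.

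Since $\A_1(2)>\A_2(2)$ and $\ell\to0$, replacing $\A_1$ on $I_3$ by an unconditioned bridge changes the law of the ensemble by $o(1)$ in total variation. Adding $c\chi$ to such a bridge changes its law by at most $C\ve/\sqrt\ell=o(1)$. So the laws of $\A$ and $\A^c$ are $o(1)$ apart in total variation.

Regard $g_1^\pm$ as functions of the ensemble. Call an ensemble \emph{good} if $g_1^--\A_1$ is constant on $I_3$ and $g_1^+-\A_1$ is not constant on $[2-2\ell,2-\ell]$. By Step 1, $\A$ is good with high probability, and hence so is $\A^c$. For a good ensemble and $x\in I_1$, \eqref{eq:reflect} gives
\[
g_1^-(x)=\A_1(x)+(g_1^--\A_1)(2-3\ell),\qquad g_1^+(x)=\A_1(x)+\max_{z\in[2-2\ell,x]}[g_2^+(z)-\A_1(z)].
\]
Neither $g_2^+$ nor $(g_1^--\A_1)(2-3\ell)$ is affected by passing to $\A^c$. So, if both ensembles are good, this passage adds $c$ to $g_1^-$ and leaves $g_1^+$ unchanged on $I_1$. The laws of $(h_-,h_+)|_{I_1}$ and $(h_-+c,h_+)|_{I_1}$ are therefore $o(1)$ apart in total variation, and \eqref{eq:randomize} follows.

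\emph{Step 3: averaging over the level.} For $m\ge0$, let $\tau_m=\inf\{x\ge2-\ell:X(x)>m\}$. For $|x|\le w$, define
\begin{gather*}
\Pi_m(x)=(q_-+q_+-4)x+B(\tau_m+x)-B(\tau_m)+Z_m(x),\\
Z_m(x)=\begin{cases}m-X(\tau_m+x),&x\le0,\\ 2\max_{[\tau_m,\tau_m+x]}X-X(\tau_m+x)-m,&x\ge0.\end{cases}
\end{gather*}
By \eqref{eq:const} and \eqref{eq:level}, with high probability $\eta^c=\Pi_{m_0+c/2}$ on $[-w,w]$ for all $c\in[0,\ve]$. The level $m_0$ is not independent of $(B,X)$, so we need an estimate that is uniform in the level.

Put $\Phi(m)=F(\Pi_m)-\int F\,\mathrm d\mu$. Let $0\le m<m'$, and let $m''$ be their midpoint. Doob's inequality for $e^{RX}$ gives
\[
\Pp(\tau_{m+a}-\tau_m\le w)\le e^{3K/2}e^{-Ra}\quad\text{for }a>0.
\]
Unless $\tau_{m''}-\tau_m\le w$, the variable $\Phi(m)$ is determined by $(B,X)$ up to $\tau_{m''}$. Condition on this past, and use the strong Markov property and facts (B1)--(B2) of Appendix~\ref{sec:BM}. Then $\Pi_{m'}$ can be coupled with a sample of $\mu$ so that they agree unless $\tau_{m'}-\tau_{m''}\le w$. It follows that
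\[
|\E\Phi(m)\Phi(m')|\le Ce^{-R|m-m'|/2}.
\]
The average $\overline\Phi(m)=\ve^{-1}\int_0^\ve\Phi(m+c/2)\,\mathrm dc$ thus satisfies $\E\overline\Phi(m)^2\le C/(R\ve)$. It is also Lipschitz with constant $2/\ve$. For fixed $\delta>0$, Chebyshev's inequality on a grid of mesh $\delta\ve/4$ gives
\[
\Pp\Bigl(\sup_{|m-R\ell|\le R^{1/10}}|\overline\Phi(m)|>\delta\Bigr)\le\frac{CR^{1/10}}{\delta\ve}\cdot\frac{1}{\delta^2R\ve}=C\delta^{-3}R^{-1/10}.
\]
Hence $\overline\Phi(m_0)\to0$ in probability. Averaging \eqref{eq:randomize} over $c\in[0,\ve]$, we conclude that
\[
\E F(\eta)-\int F\,\mathrm d\mu=\E\overline\Phi(m_0)+o(1)=o(1).\qedhere
\]
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\subsection{Arbitrary initial data}
\begin{proof}[Proof of Theorem~\ref{thm:general}]
We drop $n$ from the notation and write $t=t_n$ and $T=t/2$. By Lemma~\ref{lem:straight}(i), $(\alpha_t,\beta_t)$ is tight if and only if $(v_T^-(b_t),v_T^+(b_t))$ is tight. In that case the two pairs differ by $o_\Pp(1)$.

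\emph{Step 1: tight profiles have tight directions.} Choose $s=2^{-k}T\in[1,2)$, and put $v^\pm=v_s^\pm(b_t)$. Testing $h(b_t\pm1,t)$ with the point $Y^\pm_{t-s}(b_t,t)$, and using \eqref{eq:noise} with both centers equal to $\wh x_{t,s}$, we get
\[
\eta_t(\pm1)\ge\pm2v^\pm-\xi(1+|v^\pm|)^\kappa
\]
with $\xi$ tame. If $\eta_t$ is tight, then $v^+$ is bounded above and $v^-$ is bounded below, in probability. Since $v^-\le v^+$, both are tight. Lemma~\ref{lem:straight}(ii), with $K=0$ and $u_0=s$, shows that $v_T^\pm(b_t)$ are tight. Hence so is $(\alpha_t,\beta_t)$.

\emph{Step 2: tight directions are predictable.} Now assume that $(\alpha_t,\beta_t)$ is tight. Fix $K>0$ and $\delta\in(0,1/2)$. Let $s_0\ge K^{3/2}$ be a large constant, to be chosen below. Take $s=2^{-k}T\in[s_0,2s_0)$, and put $\tau=t-s$. Limits in probability are taken with $s_0$ fixed.

By Proposition~\ref{prop:second}, $v_T^-(b_t-K)=\alpha_t+o_\Pp(1)$ and $v_T^+(b_t+K)=\beta_t+o_\Pp(1)$. Apply Lemma~\ref{lem:straight}(ii) with $u_0=T$. Uniformly for $x\in[b_t,b_t+K]$,
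\begin{equation}\label{eq:where}
|Y_\tau^+(x,t)-b_t-s\beta_t|\le K+\Xi s^{2/3}\bigl(1+s^{1/3}(\beta_t-\alpha_t)\bigr)^\kappa+o_\Pp(1).
\end{equation}
The same bound holds for $|Y_\tau^-(x,t)-b_t-s\alpha_t|$ when $x\in[b_t-K,b_t]$. Since $Y^-_\tau(b_t,t)\le b_\tau\le Y^+_\tau(b_t,t)$, these three points are all within $O_\Pp(1)$ of $b_t$.

Define the $\F_\tau$-measurable variables
\[
\alpha'=\frac{Y^-_{t/2}(b_\tau,\tau)-b_\tau}{T},\qquad\beta'=\frac{Y^+_{t/2}(b_\tau,\tau)-b_\tau}{T}.
\]
By Lemma~\ref{lem:interface}(i), $Y^\pm_{t/2}(b_t,t)=Y^\pm_{t/2}(Y^\pm_\tau(b_t,t),\tau)$. In particular, the points $Y^\pm_{t/2}(b_\tau,\tau)$ lie between the points $Y^\pm_{t/2}(b_t,t)$. So Proposition~\ref{prop:second} applies at time $\tau$, with $\tau-t/2$ in place of $T$. It gives
\begin{equation}\label{eq:predictable}
\alpha'=\alpha_t+o_\Pp(1),\qquad\beta'=\beta_t+o_\Pp(1).
\end{equation}

Set $\wh x=\wh x_{t,s}$, $q_-=\wh x+s\alpha'$, $q_+=\wh x+s\beta'$, and $R=s^{1/3}(\beta'-\alpha')$. Let $G$ be the event that $|b_t-\wh x|\le\Lambda s^{2/3}$ and
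\[
|Y^\pm_\tau(b_t\pm x,t)-q_\pm|<\Lambda(1+R)^\kappa s^{2/3}\quad\text{for all }x\in[0,K]\text{ and both signs}.
\]
By Proposition~\ref{prop:predict}, \eqref{eq:where} and \eqref{eq:predictable}, there are constants $\Lambda,M$, \emph{not depending on $s_0$}, such that $\Pp(G^c)\le\delta$ and $\Pp(\beta'-\alpha'>M)\le\delta$ for large $n$.

\emph{Step 3: the final time interval.} We claim that $s_0$ can be chosen so that, on $\{\beta'-\alpha'\le M\}$,
\begin{equation}\label{eq:conditional}
\|\Law(\eta_t\mid\F_\tau)-\mu_{\alpha',\beta'}\|_K\le2\Pp(G^c\mid\F_\tau)+2\delta.
\end{equation}
Condition on $\F_\tau$. We may assume that $\Pp(G\mid\F_\tau)>1/2$. Choose $R_0$ so large that, for $R\ge R_0$, we have $\Lambda(1+R)^\kappa\le R^{1/4}$, and Proposition~\ref{prop:strong} holds with $KM^2$ in place of $K$, with total variation error at most $\delta$ and $\Pp(|b-x_0|>1)\le\delta$. Put $\Lambda'=R_0+2\Lambda(1+R_0)^\kappa$. Define
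\[
J_\pm=\{y:\pm(y-b_\tau)\ge0\}\cap
\begin{cases}
\{y:|y-q_\pm|\le R^{1/4}s^{2/3}\},&R\ge R_0,\\
\{y:|y-b_\tau|\le\Lambda's^{2/3}\},&R<R_0.
\end{cases}
\]
These intervals are nondegenerate because $G$ has positive conditional probability. Define $\wt h_\pm$, $\wt b$ and $\wt\eta$ as in \eqref{eq:localdef}, using the data $h(\cdot,\tau)$ and the sheet $\Ll(\cdot,\tau;\cdot,t)$.

On $G$, we have $\wt h_-=h(\cdot,t)$ on $[b_t-K,b_t]$ and $\wt h_+=h(\cdot,t)$ on $[b_t,b_t+K]$. Moreover, $\wt h_\pm\le h(\cdot,t)$ everywhere, and $\wt h_-<h(\cdot,t)$ to the right of $b_t$. So on $G$ we have $\wt b=b_t$, and $\wt\eta=\eta_t$ on $[-K,K]$.

Suppose that $R\ge R_0$. Rescale the time interval to length $1$. The window $[-K,K]$ then has half-width $Ks^{-2/3}\le KM^2/R^2$. Let $x_0$ be the point from Proposition~\ref{prop:strong}, expressed in the original units. That proposition shows that the law of $\wt\eta$ is within $\delta$ of $\mu_{(q_--x_0)/s,\,(q_+-x_0)/s}$. The events $G$ and $\{|\wt b-x_0|\le s^{2/3}\}$ must intersect, so $|x_0-\wh x|\le(\Lambda+1)s^{2/3}$. The two parameters therefore differ from $\alpha',\beta'$ by at most $(\Lambda+1)s^{-1/3}$.

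Suppose that $R<R_0$. Rescale, recenter $b_\tau$ and $\wh x$ to the origin, and apply Proposition~\ref{prop:weak} with $\Lambda'$. If $Ks_0^{-2/3}\le\ve(\Lambda',\delta)$, then the law of $\wt\eta$ is within $\Pp(G^c\mid\F_\tau)+\delta$ of $\mu_{v,v}$, where $v=(b_\tau-\wh x)/s$. On $G$ we have $|b_\tau-q_\pm|\le\Lambda's^{2/3}$. Thus $v$ differs from each of $\alpha',\beta'$ by at most $\Lambda's^{-1/3}$.

In both cases \eqref{eq:mucont} gives \eqref{eq:conditional} once $s_0$ is large. Taking expectations, and using \eqref{eq:predictable} and \eqref{eq:mucont}, we get
\[
\limsup_{n\to\infty}\|\Law(\eta_t)-\E\mu_{\alpha_t,\beta_t}\|_K\le5\delta.
\]
Since $\delta$ is arbitrary, the limit is $0$. The laws $\E\mu_{\alpha_t,\beta_t}$ form a tight family, so $\eta_t$ is tight as well. This proves (i).

By \eqref{eq:mucont}, the map $\rho\mapsto\int\mu_{\alpha,\beta}\,\mathrm d\rho$ takes weak convergence to convergence in each $\|\cdot\|_K$. It is injective, because $\rho$ is the law of half the asymptotic slopes of a sample. Part (ii) now follows from (i) by passing to subsequences.
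\end{proof}

\subsection{Initial data with asymptotic slopes}
\begin{proof}[Proof of Theorem~\ref{thm:slopes}]
By Theorem~\ref{thm:general}, it suffices to find the limiting law of $(\alpha_t,\beta_t)$. By translation, take $p=0$. Write $a^+=a\vee0$ and $a^-=(-a)\vee0$. By \eqref{eq:noise} and the assumption on $f$, locally uniformly in $v$,
\begin{equation}\label{eq:hydro}
t^{-1}h^0_\pm(vt,t)+v^2=\bigl((v+\theta_\pm)^\pm\bigr)^2+o_\Pp(1).
\end{equation}
The corresponding maximizers are $\pm t(v+\theta_\pm)^\pm+o_\Pp(t)$.

In case (i), the difference of the two limits in \eqref{eq:hydro} is strictly increasing and vanishes at $v=-(\theta_-+\theta_+)/2$. So $b_t/t$ converges to this value in probability. The formula for the maximizers then gives $(\alpha_t,\beta_t)\to(\theta_-,\theta_+)$ in probability.

In case (ii), $m_+$ is nondecreasing and $m_-$ is nonincreasing, and $V$ is almost surely a finite number in $[-\theta_-,-\theta_+]$. We claim that, for all real $v\notin\{-\theta_-,-\theta_+\}$,
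\begin{equation}\label{eq:speed}
\Pp(b_t\ge vt)=\Pp\bigl(h^0_+(vt,t)\le h^0_-(vt,t)\bigr)\to\Pp\bigl(m_+(v)\le m_-(v)\bigr).
\end{equation}
For $v$ outside $[-\theta_-,-\theta_+]$, this follows from \eqref{eq:hydro}. Otherwise, choose $\delta>0$ with $-\theta_-<v-2\delta<v+2\delta<-\theta_+$. With probability tending to $1$, the maximizers for $h^0_\pm(vt,t)$ lie in $[-\delta t,\delta t]$.

Now rescale Lemma~\ref{lem:SH} and exchange the two variables of the sheet. By part (i), with probability tending to $1$, the function
\[
a_t(y)=\Ll(y,0;vt,t)-\Ll(0,0;vt,t)
\]
is bounded above on $[0,\delta t]$ by a Brownian motion with drift $2(v+2\delta)$, and on $[-\delta t,0]$ by one with drift $2(v-2\delta)$. Adding $f$ to these bounds gives functions tending to $-\infty$, so the maximizers are tight. By part (ii), the law of $a_t$ converges to that of $y\mapsto\sqrt2B(y)+2vy$, in total variation on compact intervals. This proves \eqref{eq:speed}.

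The limit in \eqref{eq:speed} lies between $\Pp(V>v)$ and $\Pp(V\ge v)$, so $b_t/t$ converges in distribution to $V$. For $v\in[-\theta_-,-\theta_+]$, both maximizers in \eqref{eq:hydro} are $o_\Pp(t)$. Hence $(\alpha_t,\beta_t)$ converges in distribution to $(-V,-V)$.
\end{proof}

\subsection{Invariant measures}
\begin{proof}[Proof of Theorem~\ref{thm:classify}]
If $\mu$ is invariant, apply Theorem~\ref{thm:general}(ii) with $f_n\sim\mu$, $p_n=0$ and $t_n=n$. This shows that $\mu=\int\mu_{\alpha,\beta}\,\mathrm d\rho$ for some $\rho$.

Conversely, $\mu_{\alpha,\beta}$ is invariant for $\alpha<\beta$, by \cite[Theorem~1.1]{DS25} and recentering. For $\alpha=\beta$, it suffices to treat $\mu_{0,0}$. The functions
\[
f_\theta(x)=B(x)+|B^3(x)+2\theta x\mathrm e_1|,\qquad0\le\theta\le1,
\]
have laws $\mu_{-\theta,\theta}$ and satisfy $|f_\theta(x)|\le C(1+|x|)$ with a single random $C$. Fix $t$ and $K$. By \eqref{eq:noise} and the proof of Lemma~\ref{lem:interface}(iii), $b_t$ and the maximizers defining $h^0_\pm(x,t)$ for $|x-b_t|\le K$ are bounded by a random constant independent of $\theta$. So, outside an event whose probability tends to $0$ as $N\to\infty$ uniformly in $\theta$, the restriction $\eta_t|_{[-K,K]}$ is a fixed function of $\Ll$ and $f_\theta|_{[-N,N]}$. Let $\theta\downarrow0$ using \eqref{eq:mucont}, and then let $N\to\infty$. This shows that $\mu_{0,0}$ is invariant.

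Mixtures of invariant measures are invariant. The map $\rho\mapsto\int\mu_{\alpha,\beta}\,\mathrm d\rho$ is affine and injective, so the extremal invariant measures correspond exactly to point masses $\rho$.
\end{proof}

\appendix
\section{Bessel processes and reflected Brownian motions}\label{sec:BM}
Let $X$ be a Brownian motion of variance $1$ and drift $\lambda\ge0$, started at $0$. We use two classical facts \cite{Pit,RP,Wil}.
\begin{itemize}
\item[(B1)] The process $Z(x)=2\max_{[0,x]}X-X(x)$, $x\ge0$, has law $\BES(\lambda)$. If $\lambda=0$, then given $Z|_{[0,T]}$, the variable $\max_{[0,T]}X$ is uniform on $[0,Z(T)]$.
\item[(B2)] Let $\tau$ be the first passage time of $X$ to $m>0$. The process $(m-X(\tau-x))_{0\le x\le\tau}$ has the law of a $\BES(\lambda)$ process stopped at its last visit to $m$. Given $\tau$, it is a Bessel-$3$ bridge from $0$ to $m$.
\end{itemize}

\begin{lemma}\label{lem:bridge}
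Let $X$ be a standard Brownian bridge on $[u,u']$, and let $r<X(u)$. On $\{\min X<r\}$, let $\tau$ be the hitting time of $r$, and put
\[
Z(x)=X(\tau+x)-r+2\Bigl(r-\min_{[u,\tau+x]}X\Bigr)^+.
\]
Then $|X(\tau+\cdot)-r|\le Z$. Given $\tau$ and $\min X$, the two sides of $Z$ are independent Bessel-$3$ bridges from $0$, ending at $X(u)-r$ and $X(u')+r-2\min X$.
\end{lemma}
\begin{proof}
The inequality is immediate. Suppose first that $X$ is a Brownian motion. Given $\tau$, the two sides are independent by the strong Markov property, and (B2) identifies the left side. The right side is the process in (B1) for $r-X(\tau+\cdot)$. By the second part of (B1), it is a Bessel-$3$ bridge given $X(u')$ and $\min X$. This identifies the conditional law given $(\tau,\min X,X(u'))$. The laws involved are continuous in $X(u')$, so the statement holds for every bridge.
\end{proof}

The last lemma is a case of the criterion of Varadhan and Williams \cite{VW} for avoiding the corner of a wedge. We include a proof, which uses their harmonic function.

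\begin{lemma}\label{lem:triple}
Let $B_1,\dots,B_n$ be independent Brownian motions with a common variance, and let $\Gamma_j(x)=B[(0,n)\to(x,j)]$. Almost surely, $\Gamma_j(x)>\Gamma_{j+2}(x)$ for all $x>0$ and $j\le n-2$.
\end{lemma}
\begin{proof}
Take variance $1$ and $B_j(0)=0$. We have $\Gamma_j=B_j+K_j$, where $K_n=0$, and for $j<n$ the process $K_j$ is continuous, nondecreasing, and increases only when $\Gamma_j=\Gamma_{j+1}$.

At a fixed $r>0$, all gaps are almost surely positive, by downward induction on $j$. Indeed, if $K_{j+1}$ is constant just before $r$, then $\Gamma_j(r)-\Gamma_{j+1}(r)$ is at least the increment of $B_j-B_{j+1}$ over $[z,r]$, for all $z$ slightly below $r$. Some of these increments are positive.

We prove the lemma by downward induction too. Suppose that $\Gamma_j(x)=\Gamma_{j+2}(x)$. Then $K_{j+2}$ is constant on $[r,x]$ for some rational $r\in(0,x)$, either by the induction hypothesis or because $j+2=n$. It therefore suffices to show that the system started at time $r$ from positive gaps, with $K_{j+2}$ held constant, never has both gaps equal to zero. Its gaps $U,V$ satisfy
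\[
\mathrm dU=\mathrm dB_j-\mathrm dB_{j+1}+\mathrm dK_j-\mathrm dK_{j+1},\qquad\mathrm dV=\mathrm dB_{j+1}-\mathrm dB_{j+2}+\mathrm dK_{j+1}.
\]
Let $\omega=e^{i\pi/3}$ and $\zeta=U+\omega V$. Then $\mathrm d\langle\zeta,\zeta\rangle=2(1-\omega+\omega^2)\,\mathrm dx=0$. Until $\zeta$ hits $0$, the finite-variation part of $\omega\,\mathrm d\log\zeta$ is $\mathrm dK_j/V-\mathrm dK_{j+1}/U$, which is real. Hence
\[
\operatorname{Im}(\omega\log\zeta)=\tfrac{\sqrt3}2\log|\zeta|+\tfrac12\arg\zeta
\]
is a continuous local martingale until that time. It cannot converge to $-\infty$, so $\zeta$ never hits $0$.
\end{proof}

\end{document}
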